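\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bD}{\mathbf{D}}

\begin{document}
\title{Thermal loss of flux fractionalization without colour deconfinement in attractive SU($N$) fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Attractive $N$-component fermions on a ring form $N$-body bound states and carry a persistent current with period $\phi_0/N$. Heating restores the bare flux quantum $\phi_0$. For trions this effect has been described by laws fitted to three-particle numerics, and has been linked to colour deconfinement. Here, we solve the problem analytically in the dilute gas, for every $N$ and every number of bound states. We obtain the decay rate of all flux harmonics of the partition function, with error bounds that survive the thermodynamic limit. The period jumps from $\phi_0/N$ directly to $\phi_0$ at $k_BT^*=Ng\rho/(N+1)$, where $g$ is the strength of the contact attraction and $\rho$ is the density per colour. The bound states are intact at this temperature. The bare period is produced by the tunnelling of single atoms between them. For one bound state on a strongly attractive lattice, we find the whole crossover function, with a $T^*$ that decreases with the attraction.
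\end{abstract}
\maketitle

{\it Introduction --} The flux periodicity of a quantum ring reveals how many particles travel together. Independent particles give the flux quantum $\phi_0$, and pairs give $\phi_0/2$~\cite{byers,leggett}. Rings of ultracold fermions now sustain persistent currents~\cite{cai,delpace}, and the period of the current has been put forward as a probe of bound states~\cite{pecci,review}.

The probe is especially appealing for three-component fermions, whose trions resemble baryons. Chetcuti {\it et al.}~\cite{chetcuti} showed that SU($N$) attraction reduces the period to $\phi_0/N$ at zero temperature. By diagonalizing three particles on fifteen sites, they also found that the bare period returns above a temperature $T^*$, which first rises and then falls as the attraction grows. They described this by fitted scaling laws. The rising branch was attributed to colour deconfinement through thermally populated scattering states, and the falling one to a gas of bound states.

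Related effects are known in two-component systems. P\^a\c{t}u and Averin found a temperature-dependent period in strongly repulsive rings~\cite{patu}. In mean-field superconducting rings the bare period reappears close to the critical temperature~\cite{loder}. Seidel and Lee argued by bosonization that a spin gap keeps the terms violating the halved period exponentially small in the ring length, also at finite temperature~\cite{seidel}. To our knowledge, neither the value of $T^*$ nor its behaviour for many bound states has been derived for attractive SU($N$) fermions.

In this paper, we prove that in the dilute gas
\begin{equation}\label{eq:Tstar}
k_BT^*=\frac{N}{N+1}\,g\rho\,\Big[1+O\Big(\frac{\ln\gamma}{\gamma}\Big)\Big].
\end{equation}
Here $g$ is the strength of the contact attraction, $\rho$ is the density per colour, and $\gamma\gg1$ measures the distance between bound states in units of their size. The error is uniform in the particle number. Since $k_BT^*$ is smaller than the binding energy by a factor of order $\gamma$, the change of period is not a deconfinement, as we confirm from the energy and the contact. We then derive the falling branch on the lattice. All proofs are given in the Supplementary Material.

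{\it Methods --} We consider $N\ge2$ colours with $n$ fermions each, so that $N_p=Nn$, on a ring of length $L$. The Gaudin-Yang-Sutherland Hamiltonian~\cite{gaudin,yang,sutherland} is
\begin{equation}\label{eq:H}
\cH=\sum_{j=1}^{N_p}\Big(-i\partial_j-\frac{2\pi\phi}{L}\Big)^2-2c\sum_{j<l}\delta(x_j-x_l).
\end{equation}
The flux $\phi$ is in units of $\phi_0$, and $\hbar$, $k_B$ and twice the atomic mass are set to one, so that $g=2c>0$. On the line, $r\le N$ atoms of different colours bind with energy~\cite{mcguire,takahashi}
\begin{equation}
E_r=-\frac{c^2}{12}\,r(r^2-1).
\end{equation}
The cheapest way to break an $N$-body state is to remove one atom, which costs $\Delta=N(N-1)c^2/4$. We use $\beta=1/T$ and
\begin{equation}
\rho=\frac nL,\quad \gamma=\frac c\rho,\quad \tau=\frac{T}{c\rho},\quad \epsilon=\frac{\ln\gamma}{\gamma}.
\end{equation}
Throughout, $C$, $K$, $\gamma_0$ and the constants implied by $O(\cdot)$ depend only on $N$, except in the lattice problem, where $L$ is fixed as well.

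The current is $I(\phi)=T\partial_\phi\ln Z(\phi)$, with $Z$ the canonical partition function. Sorting the imaginary-time paths by their total winding number $m$~\cite{pollock} gives
\begin{equation}\label{eq:Z}
Z(\phi)=\sum_{m\in\mathbb Z}(-1)^{(n-1)m}Z_m\,e^{2\pi i m\phi},
\end{equation}
where $Z_m=Z_{-m}>0$. The sign is the one responsible for Leggett's parity effect~\cite{leggett,waintal}.

We bound $Z_m$ from below by exhibiting a family of paths. To bound it from above we give each colour its own imaginary flux. This device is familiar from non-Hermitian depinning and depairing problems~\cite{hatano,fukui,uchino}. It reduces the thermal problem to a single eigenvalue, which we control by Bethe ansatz. Neither the string hypothesis nor a sum over excited Bethe states is needed.

{\it Flux harmonics at finite temperature --} Let $k\in\{0,\dots,N-1\}$ be the remainder of $m$ modulo $N$, and define
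\begin{align}
A_m(\tau)&=\frac{m^2\tau}{4N}+k(N-k)\,a(\tau),\label{eq:A}\\
a(\tau)&=\frac12+\frac{(\tau-N)_+^2}{4N\tau},\nonumber
\end{align}
with $x_+=\max(x,0)$. Our main result is the following. {\it For $\gamma\ge\gamma_0$, all $n\ge1$, all $m$ and all $0<T\le c^2$,}
\begin{equation}\label{eq:main}
\Big|\frac{\ln Z_m+\beta nE_N}{cL}+A_m(\tau)\Big|\le C\epsilon\Big(1+|m|+\frac1\tau\Big).
\end{equation}
Up to this error, the $m$th harmonic therefore decays as $Z_m/Z_0\sim e^{-cLA_m}$.

The two terms of Eq.~\eqref{eq:A} have different origins. The first is the kinetic action of the centre of mass, which must advance by $mL/N_p$ in a time $\beta$. It is the only cost when $N$ divides $m$, because each bound state can then move as a whole to the place of another. Otherwise each bound state must also hand $k$ atoms to its neighbour. This tunnelling process gives the second term. It takes an imaginary time $1/(Nc\rho)$, and its cost does not depend on $T$ as long as that time is shorter than $\beta$, that is, for $\tau\le N$.

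{\it Crossover of the persistent current --} The fractional harmonic $m=N$ involves no tunnelling, but its thermal damping is $N^2$ times that of $m=1$. For $\tau\le N$,
\begin{equation}
A_N=\frac{N\tau}{4},\qquad A_1=\frac{N-1}{2}+\frac{\tau}{4N}.
\end{equation}
The two rates cross at
\begin{equation}
\tau^*=\frac{2N}{N+1}.
\end{equation}
Moreover $A_m$ is strictly concave in $m$ for $1\le m\le N$, so no intermediate harmonic ever has the smallest rate.

Set $m_*=N$ for $\tau<\tau^*$ and $m_*=1$ for $\tau>\tau^*$, and let $\mu=\min(\tau,|\tau-\tau^*|)$. {\it If $\gamma\ge\gamma_0$, $T\le c^2$ and $\mu\ge K\epsilon(1+1/\tau)$, then}
\begin{equation}\label{eq:I}
I(\phi)=-I_*\Big[\sin(2\pi m_*\phi)+O\big(e^{-\mu cL/8N}\big)\Big],
\end{equation}
where $I_*=4\pi m_*T(-1)^{(n-1)m_*}Z_{m_*}/Z_0$. The condition on $\mu$ excludes only the temperatures $T=O(\sqrt\epsilon\,T^*)$ and a window of relative width $O(\epsilon)$ around $T^*$. On the two sides of this window the current is a single sine wave, with period $\phi_0/N$ below and $\phi_0$ above. This is the precise meaning of Eq.~\eqref{eq:Tstar}. Any criterion based on a fixed relative weight of the $N$th harmonic, such as that of Ref.~\cite{chetcuti}, is met inside the window.

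The crossover temperature is $3g\rho/4$ for trions and $2g\rho/3$ for pairs. It does not involve the atomic mass, and it stays finite as $L\to\infty$ at fixed density. The result for pairs also applies to the paired colours of a three-component gas whose third colour is decoupled, since $Z$ then factorizes. Equation~\eqref{eq:I} fixes the sign of the response too. If $N$ and $n$ are both even, the dominant harmonic is diamagnetic below $T^*$ and paramagnetic above it. In all other cases its sign is unchanged.

{\it Absence of colour deconfinement --} The same estimate tells us the state of the gas. {\it For $\gamma\ge\gamma_0$, any flux, any $n$, and $c\rho\le T\le c^2/(4\ln\gamma)$,}
\begin{align}
\frac{\langle\cH\rangle}{n}&=E_N+O(T\ln\gamma),\label{eq:energy}\\
\frac1n\Big\langle\sum_{j<l}\delta(x_j-x_l)\Big\rangle&=\frac{|E_N|}{c}+O\big(\sqrt{T\ln\gamma}\big).\label{eq:contact}
\end{align}
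The leading terms are the energy and the contact of one isolated $N$-body state. At $T^*$ the excess energy per bound state is a fraction $O(\epsilon)$ of the break-up cost $\Delta$, and the relative change of the contact is $O(\sqrt\epsilon)$. Both vanish in the dilute limit, and they still do so throughout the range $T^*<T\ll\Delta/\ln\gamma$. {\it There is thus a parametrically wide range of temperatures in which the current has the bare period while the gas consists of intact bound states.}

{\it Strongly attractive lattice --} Equation~\eqref{eq:Tstar} increases with the attraction. To obtain the opposite trend, we take the SU($N$) Hubbard ring of Ref.~\cite{chetcuti}, with $L>N$ sites, hopping $t$, on-site interaction $U<0$ and one fermion per colour. Two amplitudes matter:
\begin{equation}\label{eq:amplitudes}
t_N=\frac{Nt^N}{(N-1)!\,|U|^{N-1}},\quad J=\frac{t^L}{[(N-1)|U|]^{L-1}}.
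\end{equation}
The first moves the bound state by one site. The second takes a single atom around the ring. Let
\begin{equation}\label{eq:Tlat}
T^*_{\rm lat}=\Big(\frac{t_N^L}{L!\,J}\Big)^{1/(L-1)}.
\end{equation}
{\it As $|U|/t\to\infty$ at fixed $L$ and fixed $T/T^*_{\rm lat}$,}
\begin{equation}\label{eq:Ilat}
-\frac{I(\phi)}{4\pi NJ}\to\sin2\pi\phi+\Big(\frac{T^*_{\rm lat}}{T}\Big)^{L-1}\sin2\pi N\phi .
\end{equation}
This is the complete crossover function, and it has no adjustable parameter. The amplitude of the bare harmonic does not depend on temperature, so heating only uncovers it. The population of the scattering states is $O(e^{-|U|/2T})$.

For trions $T^*_{\rm lat}\propto|U|^{-(L+1)/(L-1)}$, which is $|U|^{-8/7}$ on fifteen sites. Together with Eq.~\eqref{eq:Tstar}, where $g$ corresponds to $|U|$ in the continuous limit, this accounts for the rise and fall of $T^*$ reported in Ref.~\cite{chetcuti}. For pairs $T^*_{\rm lat}\propto|U|^{-1/(L-1)}$. They keep their fractional period to higher temperatures than trions do, as was also observed there.

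{\it Conclusion --} We determined the flux harmonics of dilute attractive SU($N$) fermions at finite temperature, for any number of bound states. The period of the current changes once, from $\phi_0/N$ to $\phi_0$, at the temperature~\eqref{eq:Tstar}. The change is a competition between the thermal damping of whole bound states and the tunnelling of single atoms. The same competition governs the strongly attractive lattice. In these regimes {\it the return of the bare period is not evidence of colour deconfinement.}

The results are asymptotic, and we have not optimized the constants. The data of Ref.~\cite{chetcuti} lie between our two limits, so the comparison made above is qualitative. Our bounds do not cover overlapping bound states, $\gamma\lesssim1$, where unbinding and the change of period may occur together, nor the lattice with several bound states. Finally, the current at $T^*$ decays as $\exp[-N^2cL/(2N+2)]$, up to the error in Eq.~\eqref{eq:main}. An observation of the crossover therefore calls for rings that are only moderately longer than a bound state.

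\onecolumngrid
\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Supplementary Material}

\noindent The first four subsections prove Eq.~\eqref{eq:main}. The next two deduce Eqs.~\eqref{eq:I}--\eqref{eq:contact} from it, and the last one treats the lattice. We write $d=1/\rho$ and $\beta_0=c^{-2}$, and note that $cL=n\gamma$ and $cL\epsilon=n\ln\gamma$. The value of $C$ may change from line to line, and $\gamma_0$ is increased a finite number of times.

\subsection{Winding numbers and imaginary twists}

\noindent Order the particles of each colour $\alpha$ as $x_{\alpha,1}<\dots<x_{\alpha,n}<x_{\alpha,1}+L$, and extend the labels by $x_{\alpha,j+n}=x_{\alpha,j}+L$. Antisymmetry imposes Dirichlet conditions on the walls of this region. Let $G_\beta(x,y)>0$ be the Feynman-Kac kernel of Eq.~\eqref{eq:H} at $\phi=0$ in this region, with the interaction extended periodically. For $\bw\in\mathbb Z^N$ define the relabelling $(\sigma^{\bw}x)_{\alpha,j}=x_{\alpha,j+w_\alpha}$ and
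\begin{equation}
Z_{\bw}=\int G_\beta(x,\sigma^{\bw}x)\,dx,\qquad Z_m=\sum_{w_1+\dots+w_N=m}Z_{\bw},
\end{equation}
where the integral counts each configuration on the ring once. The weights $Z_{\bw}$ are positive, even in $\bw$, and symmetric under permutations of the colours.

Suppose that the wave function is multiplied by $g_\alpha$ when a particle of colour $\alpha$ goes around the ring. A cyclic relabelling of $n$ fermions has sign $(-1)^{n-1}$, so the partition function is $\sum_{\bw}Z_{\bw}\prod_\alpha[(-1)^{n-1}g_\alpha]^{w_\alpha}$. The choice $g_\alpha=e^{-2\pi i\phi}$ gives Eq.~\eqref{eq:Z}. We will use instead
\begin{equation}\label{s:twist}
g_\alpha=(-1)^{n-1}e^{L\theta_\alpha},\quad\theta\in\mathbb R^N,\qquad\text{for which}\qquad \tr e^{-\beta\cH_\theta}=\sum_{\bw}Z_{\bw}\,e^{L\theta\cdot\bw}.
\end{equation}
Extracting the factor $\exp\sum_j\theta_{\alpha_j}x_j$ from the wave function gives $\cH_\theta=-\sum_j(\partial_j+\theta_{\alpha_j})^2-2c\sum_{j<l}\delta(x_j-x_l)$, where $\alpha_j$ is the colour of particle $j$. The Hermitian part of this operator is $\cH_0-n|\theta|^2$, where $\cH_0$ denotes the case $\theta=0$.

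The operator $e^{-\beta\cH_\theta}$ is trace class, and its kernel is strictly positive on a connected configuration space. By the Perron-Frobenius theorem, $\cH_\theta$ has a real and algebraically simple eigenvalue $\cE(\theta)$, and all its other eigenvalues have a larger real part. The contact interaction is infinitesimally form bounded and the resolvent is compact. Hence $\cE(\theta)$ is real analytic in $c$, including at $c=0$~\cite{kato}.

This eigenvalue controls the whole trace. Let $e_i$ be the eigenvalues of $\cH_\theta$, counted with multiplicity. Schur triangularization provides orthonormal vectors $u_i$ with $\langle u_i|\cH_\theta|u_i\rangle=e_i$. Peierls' inequality, applied to the Hermitian part, then gives $\sum_ie^{-\beta_0\re e_i}\le e^{\beta_0n|\theta|^2}\tr e^{-\beta_0\cH_0}$. The trace is the sum of the eigenvalues by Lidskii's theorem, and $\re e_i\ge\cE(\theta)$. Therefore
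\begin{equation}\label{s:trace}
\tr e^{-\beta\cH_\theta}\le e^{-(\beta-\beta_0)\cE(\theta)+\beta_0n|\theta|^2}\,\tr e^{-\beta_0\cH_0},\qquad\beta\ge\beta_0 .
\end{equation}
Since $Z_{\bw}=Z_{-\bw}$, the left side is at least $\tr e^{-\beta\cH_0}\ge e^{-\beta\cE(0)}$. Letting $\beta\to\infty$ we also obtain
\begin{equation}\label{s:mono}
\cE(0)\ge\cE(\theta).
\end{equation}

\subsection{Bethe ansatz at large imaginary twist}

\noindent Put $\eta=4N\rho\ln\gamma=4Nc\epsilon$. In this section we prove that, for $\gamma\ge\gamma_0$ and all $n$,
\begin{equation}\label{s:key}
\theta_\alpha-\theta_{\alpha+1}\ge c+3\eta\quad(\alpha=1,\dots,N-1)\qquad\Longrightarrow\qquad\cE(\theta)\ge-n\sum_\alpha(|\theta_\alpha|+\eta)^2 .
\end{equation}
We keep $\theta$, $c$ and $\eta$ fixed and let the coupling in the Hamiltonian take a running value $\lambda\in[0,c]$. We first identify the Bethe state at small $\lambda$, and then continue it to $\lambda=c$.

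\medskip\noindent{\it Step 1: small coupling.} At $\lambda=0$ the eigenfunction of $\cE(\theta)$ is a product of Slater determinants of the functions $e^{\kappa^0_jx}$. For colour $\alpha$ the $\kappa^0_j$ are $\theta_\alpha+\frac{2\pi i}{L}\big(p-\frac{n+1}2\big)$, $p=1,\dots,n$. They are all distinct, and $e^{\kappa_j^0L}=g_{\alpha_j}$.

On the colour space $(\mathbb C^N)^{\otimes N_p}$ let $P_{jl}$ exchange two factors, let $G_j$ be $\mathrm{diag}(g_1,\dots,g_N)$ acting on factor $j$, and define the commuting operators
\begin{equation}
X_j=S_{j,j+1}\cdots S_{j,N_p}\,G_j\,S_{j,1}\cdots S_{j,j-1},\qquad S_{jl}=\frac{\kappa_j-\kappa_l-\lambda P_{jl}}{\kappa_j-\kappa_l-\lambda}.
\end{equation}
We use the coordinate Bethe ansatz~\cite{yang,sutherland,shastry} in the following form. Suppose that $\kappa_j-\kappa_l\ne0,\pm\lambda$ for $j\neq l$, and that $v\ne0$ satisfies $X_jv=e^{\kappa_jL}v$ for all $j$. Then the Bethe wave function with amplitude $v$ is a nonzero eigenfunction with twists $g_\alpha$ and eigenvalue $-\sum_j\kappa_j^2$.

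At $\lambda=0$ we have $X_j=G_j$, and the joint spectrum is simple because the $g_\alpha$ are distinct. The vector $|\alpha_1\dots\alpha_{N_p}\rangle$ therefore continues to a simple joint eigenvector $v$, whose eigenvalues $\Lambda_j(\kappa,\lambda)$ are holomorphic near $(\kappa^0,0)$ and satisfy $\Lambda_j(\kappa,0)=g_{\alpha_j}$. By the implicit function theorem, the equations $e^{\kappa_jL}=\Lambda_j$ have an analytic solution $\kappa(\lambda)$ with $\kappa(0)=\kappa^0$. As $\cE(\theta)$ is simple and isolated,
\begin{equation}\label{s:E}
\cE(\theta)=-\sum_j\kappa_j(\lambda)^2\qquad\text{for small }\lambda .
\end{equation}

For small $\lambda>0$ and for {\it each} colour $\alpha$, there is a monic polynomial $q_\alpha$ of degree $N_p-n$ such that
\begin{equation}\label{s:BAE}
e^{\kappa_jL}\,q_\alpha(\kappa_j)=g_\alpha\,q_\alpha(\kappa_j+\lambda),\qquad j=1,\dots,N_p .
\end{equation}
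These are the first-level equations of the nested Bethe ansatz, with $\alpha$ as the reference colour. That they hold for our eigenvector follows from a theorem of Mukhin, Tarasov and Varchenko~\cite{mtv}, which we now state.

Let $b_j=-\kappa_j/\lambda$ and $\mathsf t(u)=\tr_0G_0\prod_j[1+P_{0j}/(u-b_j)]$. Assume that the $g_\alpha$ are distinct and nonzero and that $b_j-b_l\ne1$. Take a joint eigenvector of $\mathsf t(u)$ and of the higher transfer matrices, with $n$ factors of each colour. Then there are functions $f_\alpha(u)=g_\alpha^up_\alpha(u)$, with $p_\alpha$ a polynomial of degree $n$, with two properties. First, their discrete Wronskian $W(u)=\det[f_\alpha(u-\alpha'+1)]$ obeys $W(u-1)\propto(g_1\cdots g_N)^u\prod_j(u-b_j)$. Second, the $N$th order difference operator that annihilates them begins as $1-\mathsf t(u)e^{-\partial_u}+\cdots$, where $\mathsf t(u)$ now denotes the eigenvalue.

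The residue of the transfer matrix at $u=b_j$ is $X_j\prod_{l\ne j}[1+1/(b_j-b_l)]$. Since $v$ is a simple joint eigenvector of the $X_j$, it is an eigenvector of all the transfer matrices, and the theorem applies. Let $W_\alpha$ be the Wronskian of the $N-1$ functions other than $f_\alpha$. Factoring out the operator that annihilates these functions gives
\begin{equation}
\mathsf t(u)=\frac{W(u)\,W_\alpha(u-2)}{W(u-1)\,W_\alpha(u-1)}+\frac{\text{entire function}}{W_\alpha(u-1)} .
\end{equation}
Multiply by $W(u-1)W_\alpha(u-1)$ and let $u\to b_j$. The result is $\Lambda_j\tilde q(b_j)=g_\alpha\tilde q(b_j-1)$, where $\tilde q$ is the polynomial part of $W_\alpha(u-1)$ and has degree $N_p-n$. This is Eq.~\eqref{s:BAE}, with $q_\alpha(\kappa)\propto\tilde q(-\kappa/\lambda)$.

\medskip\noindent{\it Step 2: elimination of the polynomials.} Now let $\lambda\in[0,c]$ be arbitrary, and let $\kappa$ range over the product of strips
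\begin{equation}
\mathcal S_\eta=\{\kappa\in\mathbb C^{N_p}:\ |\re\kappa_j-\theta_{\alpha_j}|<\eta\ \text{ for all }j\}.
\end{equation}
Fix $\alpha$. We show that the $N_p-n$ equations~\eqref{s:BAE} that belong to the other colours determine $q_\alpha$. For these particles $l$ define nodes $z_l$, and near each node a function $\cI_0f$, by
\begin{equation}
\begin{array}{lll}
\alpha_l<\alpha:&\quad z_l=\kappa_l,&\quad(\cI_0f)(z)=g_\alpha e^{-zL}f(z+\lambda),\\[3pt]
\alpha_l>\alpha:&\quad z_l=\kappa_l+\lambda,&\quad(\cI_0f)(z)=g_\alpha^{-1}e^{(z-\lambda)L}f(z-\lambda).
\end{array}
\end{equation}
The equations then read $q_\alpha(z_l)=(\cI_0q_\alpha)(z_l)$. By the hypothesis in Eq.~\eqref{s:key}, nodes of the first kind have $\re z_l>\theta_\alpha+c+2\eta$, and nodes of the second kind have $\re z_l<\theta_\alpha-2\eta$. The discs of radius $2\eta$ around the two kinds are thus disjoint. On these discs the prefactors $g_\alpha e^{-zL}$ and $g_\alpha^{-1}e^{(z-\lambda)L}$ have modulus at most $e^{-cL}$.

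Let $q_0(u)=\prod_l(u-z_l)$, and let $\cI f$ be the polynomial of degree less than $N_p-n$ that interpolates $\cI_0f$ at the nodes. If nodes coincide, we use Hermite interpolation. The equations become
\begin{equation}\label{s:lin}
q_\alpha=q_0+\cI q_\alpha .
\end{equation}
On polynomials of degree at most $N_p-n$ we use the norm $\|f\|=\sup_{u\in\mathbb C}|f(u)|/\omega(u)$, with $\omega(u)=\prod_l(|u-z_l|+\eta)$. Clearly $\|q_0\|\le1$, and
\begin{equation}\label{s:omega}
\omega(u\pm\lambda)\le(1+c/\eta)^{N_p}\omega(u),\qquad\omega(u)\le2^{N_p}|q_0(u)|\quad\text{if }\min_l|u-z_l|\ge\eta .
\end{equation}
Let $\Gamma_r$ be the boundary of the union of the discs of radius $r$ around the nodes. Its length is at most $2\pi rN_p$. Given $u$, at least one of the choices $r=\eta$ and $r=2\eta$ puts $\Gamma_r$ at a distance $\eta/2$ or more from $u$. The residue theorem gives
\begin{equation}
(\cI f)(u)=q_0(u)\oint_{\Gamma_r}\frac{dz}{2\pi i}\,\frac{(\cI_0f)(z)}{q_0(z)\,(u-z)}+
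\begin{cases}(\cI_0f)(u),&u\text{ inside }\Gamma_r,\\0,&\text{otherwise.}\end{cases}
\end{equation}
Using Eq.~\eqref{s:omega} and $2+2c/\eta\le\gamma$, we find
\begin{equation}
\|\cI\|\le(4N_p+1)(2+2c/\eta)^{N_p}e^{-cL}\le(4Nn+1)\,e^{-n(\gamma-N\ln\gamma)}\le2^{-N_p-2}.
\end{equation}
The last inequality holds for all $n$ once $\gamma\ge\gamma_0$. Equation~\eqref{s:lin} therefore has a unique solution. It is holomorphic in $\kappa$ and $\lambda$, and $\|q_\alpha-q_0\|\le2^{-N_p-1}$. By Eq.~\eqref{s:omega},
\begin{equation}\label{s:ratio}
|q_\alpha(u)/q_0(u)-1|\le1/2\qquad\text{if }\min_l|u-z_l|\ge\eta .
\end{equation}

\medskip\noindent{\it Step 3: continuation.} It remains to impose Eq.~\eqref{s:BAE} for the particles with $\alpha_j=\alpha$. The points $\kappa_j$ and $\kappa_j+\lambda$ lie on the same side of each node, at a horizontal distance larger than $\eta$. We can thus define, with principal logarithms,
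\begin{equation}
F_j(\kappa,\lambda)=\kappa_j^0+\frac1L\bigg[\sum_l\ln\frac{\kappa_j+\lambda-z_l}{\kappa_j-z_l}+\ln\frac{q_\alpha(\kappa_j+\lambda)}{q_0(\kappa_j+\lambda)}-\ln\frac{q_\alpha(\kappa_j)}{q_0(\kappa_j)}\bigg],\qquad\alpha=\alpha_j .
\end{equation}
The map $F$ is holomorphic, and $F(\kappa,0)=\kappa^0$. For small $\lambda$ the solution of Step 1 satisfies $e^{\kappa_jL}=e^{F_jL}$, and both $\kappa_j$ and $F_j$ are close to $\kappa^0_j$. It is therefore a fixed point of $F$.

Each ratio in the sum over $l$ has modulus between $(1+c/\eta)^{-1}$ and $1+c/\eta$. With Eq.~\eqref{s:ratio} this gives
\begin{equation}
|\re F_j-\theta_{\alpha_j}|\le\frac{N_p\ln\gamma+2\ln2}{L}\le\frac\eta2 ,
\end{equation}
so $F$ maps $\mathcal S_\eta$ into $\mathcal S_{2\eta/3}$. We now use the argument of Earle and Hamilton~\cite{earle}. Equip a product of strips with the maximum of the hyperbolic distances of its coordinates, which is a complete metric. By the Schwarz-Pick lemma, $F:\mathcal S_\eta\to\mathcal S_{2\eta/3}$ does not increase distances. The strip $|\re z|<h$ has metric density $\pi/[2h\cos(\pi\re z/2h)]$, so the inclusion of $\mathcal S_{2\eta/3}$ in $\mathcal S_\eta$ multiplies distances by at most $2/3$. Hence $F$ is a contraction of $\mathcal S_\eta$, and it has a unique fixed point $\kappa(\lambda)$ for every $\lambda\in[0,c]$.

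At the fixed point the Jacobian of $F$ has spectral radius at most $2/3$, so $\kappa(\lambda)$ is analytic by the implicit function theorem. Both sides of Eq.~\eqref{s:E} are then analytic on $[0,c]$. They agree near $\lambda=0$, and hence also at $\lambda=c$. Taking the real part,
\begin{equation}
\cE(\theta)=\sum_j(\operatorname{Im}\kappa_j)^2-\sum_j(\re\kappa_j)^2\ge-n\sum_\alpha(|\theta_\alpha|+\eta)^2 ,
\end{equation}
which proves Eq.~\eqref{s:key}.

\subsection{Upper bound on the harmonics}

\noindent We first estimate the last factor in Eq.~\eqref{s:trace}. Equations~\eqref{s:mono} and~\eqref{s:key}, applied at coupling $2c$, show that $\cH_0(2c)\ge-Cnc^2$. If $\cH_{\rm kin}$ is the kinetic energy, it follows that $\cH_0=\frac12\cH_{\rm kin}+\frac12\cH_0(2c)\ge\frac12\cH_{\rm kin}-Cnc^2$. The one-particle partition function of $\frac12\cH_{\rm kin}$ at $\beta_0$ is at most $1+cL$. Therefore
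\begin{equation}\label{s:entropy}
\tr e^{-\beta_0\cH_0}\le e^{Cn}\bigg[\frac{(1+cL)^n}{n!}\bigg]^N\le e^{Cn\ln\gamma}.
\end{equation}

Given $m$, let $\bw^*$ be the decreasing integer vector with sum $m$ whose entries differ by at most one. Write $\bw^*=(m/N)\mathbf1+\chi$, where $\mathbf 1=(1,\dots,1)$. The first $k$ entries of $\chi$ equal $1-k/N$ and the others equal $-k/N$. With $\theta^*_\alpha=\frac c2(N+1-2\alpha)$ we have
\begin{equation}
|\theta^*|^2=-E_N,\qquad\theta^*\cdot\chi=\frac c2\,k(N-k),\qquad|\chi|^2=\frac{k(N-k)}N .
\end{equation}
We choose
\begin{equation}
\bar\theta=\theta^*+\frac c2(\tau-N)_+\,\chi+\frac{mc\tau}{2N}\,\mathbf1,\qquad\theta=\bar\theta+\frac{3\eta}c\,\theta^* .
\end{equation}
The vector $\theta$ satisfies the hypothesis of Eq.~\eqref{s:key}. Since $\beta n=L/(c\tau)$, direct substitution gives
\begin{equation}\label{s:legendre}
\beta n|\bar\theta|^2-L\,\bar\theta\cdot\bw^*=-\beta nE_N-cLA_m(\tau).
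\end{equation}
Any decreasing integer vector $\bw$ with sum $m$ majorizes $\bw^*$. As $\theta$ is decreasing, $\theta\cdot\bw\ge\theta\cdot\bw^*\ge\bar\theta\cdot\bw^*$. By colour symmetry and Eqs.~\eqref{s:twist}, \eqref{s:trace}, \eqref{s:key} and~\eqref{s:entropy},
\begin{equation}
Z_m\le N!\,e^{-L\bar\theta\cdot\bw^*}\tr e^{-\beta\cH_\theta}\le\exp\Big[\beta n\sum_\alpha(|\theta_\alpha|+\eta)^2-L\,\bar\theta\cdot\bw^*+Cn\ln\gamma\Big].
\end{equation}
Finally, $\sum_\alpha(|\theta_\alpha|+\eta)^2-|\bar\theta|^2\le C\eta c\,(1+\tau+|m|\tau)$. After multiplication by $\beta n$ this is at most $Cn\ln\gamma\,(1/\tau+1+|m|)$. Together with Eq.~\eqref{s:legendre}, this proves the upper bound in Eq.~\eqref{eq:main}.

\subsection{Lower bound on the harmonics}

\noindent The interaction is attractive, so discarding paths or discarding interaction terms can only decrease $Z_{\bw^*}\le Z_m$. We keep the paths on which every bound state splits into two clusters, which then rebind with those of its neighbours. Splitting trajectories of this kind also determine the moments of the stochastic heat equation on the line~\cite{tsai,lin}.

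\medskip\noindent{\it One cluster.} Let $\mathcal K_r(s;y,y')$ be the imaginary-time kernel of $r\le N$ distinguishable particles with the attraction of Eq.~\eqref{eq:H}, confined to $(-d/2,d/2)$ by hard walls. We claim that
\begin{equation}\label{s:kernel}
\mathcal K_r(s;y,y')\ge\frac{c^r}{C\gamma}\,e^{-sE_r-C\rho^2s}\qquad\text{for }s\ge\beta_0,\quad y,y'\in[-1/c,1/c]^r .
\end{equation}
For $\beta_0\le s\le3\beta_0$ and arguments in $[-2/c,2/c]^r$, the free kernel is already at least $c^r/C$, and the claim follows. For $s>3\beta_0$ we apply this free bound to the first and last intervals of length $\beta_0$. This gives
\begin{equation}
\mathcal K_r(s;y,y')\ge\frac{c^{2r}}{C}\int_B\!dz\int_B\!dz'\,\mathcal K_r(s-2\beta_0;z,z'),\qquad B=\{|\bar z|\le1/c,\ |z_i-\bar z|\le1/c\},
\end{equation}
where $\bar z$ is the centre of mass. Next we confine the particles further, to $|\bar z|<d/4$ and $|z_i-\bar z|<d/4$, where the centre of mass separates.

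On the line, the relative motion has the ground state $\psi_r\propto\exp(-\frac c2\sum_{i<j}|z_i-z_j|)$ with energy $E_r$~\cite{mcguire}. This level is simple and lies below all break-up thresholds, so by scaling it has a gap proportional to $c^2$. Cutting off $\psi_r$ shows that the confined ground-state energy, centre of mass included, is at most $E_r+C\rho^2$. Because $\rho^2\ll c^2$, the gap forces the confined relative ground state to be close to $\psi_r$ in $L^2$. The centre of mass occupies a cosine of width $d/2$. The normalized ground state thus has an integral over $B$ whose square is at least $c^{-r}/(C\gamma)$. Keeping only this state in the spectral decomposition proves Eq.~\eqref{s:kernel}.

\medskip\noindent{\it The whole ring.} Set $s_*=d/(Nc)$ if $\beta\ge d/(Nc)+\beta_0$, and $s_*=\beta$ otherwise. We write the paths as
\begin{equation}
x_{\alpha,j}(s)=jd+\xi_\alpha(s)+y_{\alpha,j}(s),\qquad\xi_\alpha(s)=d\Big[\frac{ms}{N\beta}+\chi_\alpha\min\Big(\frac s{s_*},1\Big)\Big],
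\end{equation}
with $j$ taken modulo $n$ in $y_{\alpha,j}$. We require $|y_{\alpha,j}|<d/2$ at all times, so that particles of the same colour never meet. At the times $0$, $s_*$ and $\beta$ we require $|y_{\alpha,j}|\le1/c$. Since $\xi_\alpha(\beta)=w^*_\alpha d$, the paths have winding $\bw^*$ when $y_{\alpha,j}(\beta)=y_{\alpha,j+w^*_\alpha}(0)$.

For $s<s_*$ we retain the interactions within the clusters $\{(\alpha,j):\alpha\le k\}$ and $\{(\alpha,j):\alpha>k\}$, for each $j$. For $s>s_*$ we retain those within the clusters $\{(\alpha,j-w^*_\alpha):1\le\alpha\le N\}$. The members of each cluster follow the same reference trajectory, so their interactions depend only on the $y$ variables.

Changing variables from $x$ to $y$ multiplies the Wiener weight by
\begin{equation}
\exp\Big[-\frac n4\sum_\alpha\int_0^\beta\dot\xi_\alpha^2\,ds-\frac12\sum_{\alpha,j}\int_0^\beta\dot\xi_\alpha\,dy_{\alpha,j}\Big].
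\end{equation}
In the second term, any velocity that is constant on $[0,\beta]$ drops out, because $\sum_jy_{\alpha,j}(\beta)=\sum_jy_{\alpha,j}(0)$. This removes the term entirely if $s_*=\beta$. Otherwise the remaining velocity is at most $Nc$, and the term is $O(n)$.

The integral over the $y$ paths is a product of at most $3n$ kernels $\mathcal K_r$, each of duration at least $\beta_0$. We bound them by Eq.~\eqref{s:kernel}. The integrations over the positions at times $0$ and $s_*$ cancel the powers of $c$. Using $E_k+E_{N-k}-E_N=Nk(N-k)c^2/4$, we obtain
\begin{equation}
\frac{\ln Z_m}n\ge-\beta E_N-\frac{m^2d^2}{4N\beta}-k(N-k)\Big[\frac{d^2}{4Ns_*}+\frac{Nc^2s_*}4\Big]-C\ln\gamma-C\rho^2\beta .
\end{equation}
The bracket equals $cd\,a(\tau)$ when $s_*=\min[\beta,d/(Nc)]$. Our $s_*$ exceeds this value by less than $\beta_0$, which increases the bracket by at most $N/4$. Since $d/\beta=c\tau$ and $\rho^2\beta=1/(\gamma\tau)$, this is the lower bound in Eq.~\eqref{eq:main}.

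\subsection{The dominant harmonic}

\noindent For $1\le m\le N$ the rate $A_m$ is quadratic in $m$, and
\begin{equation}\label{s:concave}
A_m=\frac{(N-m)A_1+(m-1)A_N}{N-1}+(m-1)(N-m)\Big[a(\tau)-\frac\tau{4N}\Big].
\end{equation}
The last bracket is positive. It equals $\frac12-\frac{\tau}{4N}$ for $\tau\le N$ and $\frac N{4\tau}$ for $\tau\ge N$. In the same two ranges,
\begin{equation}
A_N-A_1=\frac{N^2-1}{4N}(\tau-\tau^*)\qquad\text{and}\qquad A_N-A_1=\frac{N-1}4\Big(\tau-\frac N\tau\Big).
\end{equation}
Thus $A_N-A_1$ has the sign of $\tau-\tau^*$, and its modulus is at least $(N-1)|\tau-\tau^*|/4$. By Eq.~\eqref{s:concave}, $A_m-A_{m_*}\ge|\tau-\tau^*|/4$ for $1\le m\le N$ with $m\ne m_*$. For $m>N$ we have $A_m-A_{m_*}\ge A_m-A_N\ge(m^2-N^2)\tau/4N$. Altogether,
\begin{equation}
A_m-A_{m_*}\ge\frac{m\mu}{4N}\quad(m\ge1,\ m\ne m_*),\qquad A_{m_*}-A_0\ge\frac\mu{4N}.
\end{equation}
Let $C$ be the constant in Eq.~\eqref{eq:main}. If $\mu\ge K\epsilon(1+1/\tau)$ with $K\ge8N(N+3)C$, the errors take up at most half of these gaps. With $\zeta=e^{-\mu cL/8N}$ we obtain $Z_m/Z_{m_*}\le\zeta^m$ for $m\ge1$, $m\neq m_*$, and $Z_{m_*}/Z_0\le\zeta$. Here $\zeta\le\gamma^{-Kn/8N}$ is small. Substitution in
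\begin{equation}
I(\phi)=-\frac{4\pi T}{Z(\phi)}\sum_{m\ge1}(-1)^{(n-1)m}\,m\,Z_m\sin2\pi m\phi
\end{equation}
gives Eq.~\eqref{eq:I}.

\subsection{Energy and contact}

\noindent For $\tau\ge1/2$, Eq.~\eqref{eq:main} gives $Z_m/Z_0\le\exp\{-cL[m^2/8N-C\epsilon(6+|m|)]\}$. Hence $Z(\phi)/Z_0$ lies between $1/2$ and $2$, also inside the crossover window, and
\begin{equation}\label{s:free}
\ln Z(\phi)=-\beta nE_N+O(n\ln\gamma),\qquad c\rho/2\le T\le c^2 .
\end{equation}
The function $\ln Z$ is convex in $\beta$. Its derivative $-\langle\cH\rangle$ therefore lies between the difference quotients on $[\beta/2,\beta]$ and $[\beta,2\beta]$. Evaluating these by Eq.~\eqref{s:free} gives Eq.~\eqref{eq:energy}.

The function $\ln Z$ is also convex in $c$, with derivative $2\beta\langle\sum_{j<l}\delta(x_j-x_l)\rangle$. Since $E_N\propto c^2$, the difference quotients with steps $\pm h$ equal $2\beta n|E_N|/c+O(\beta nh+n\ln\gamma/h)$. The choice $h=\sqrt{T\ln\gamma}\le c/2$ gives Eq.~\eqref{eq:contact}.

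\subsection{Strong coupling on the lattice}

\noindent The Hamiltonian is
\begin{equation}
\cH_{\rm lat}=-t\sum_{j,\alpha}\big(e^{2\pi i\phi/L}c^\dagger_{j,\alpha}c_{j+1,\alpha}+\text{h.c.}\big)-|U|\sum_j\sum_{\alpha<\alpha'}n_{j,\alpha}n_{j,\alpha'},
\end{equation}
with one fermion of each colour, so that no exchange signs arise. Put $x=t/|U|$. At fixed $T/T^*_{\rm lat}$, Eq.~\eqref{eq:Tlat} implies that $\beta|U|$ is proportional to $x^{-\nu}$, where
\begin{equation}
\nu=\frac{(N-1)L}{L-1}<N,\qquad L(N-\nu)=L-\nu .
\end{equation}

At $t=0$ the lowest level consists of the $L$ states with all particles on one site, and the gap above it is $(N-1)|U|$. Each sector of total momentum $Q\in2\pi\mathbb Z/L$ contains exactly one of these states. Non-degenerate perturbation theory therefore converges for small $x$~\cite{kato}. The states outside this band contribute to $Z$ with a relative weight $O(e^{-\beta|U|/2})$. This weight and its flux derivative are smaller than any power of $x$.

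Each term of the perturbation series is a sequence of hops that starts and ends with all particles on one site. Let $\bD\in\mathbb Z^N$ list the net displacements of the colours, which are all congruent modulo $L$. The order of the term is at least $|\bD|=\sum_\alpha|D_\alpha|$. Collecting terms with equal $\bD$, the band energy is
\begin{equation}
E(Q,\phi)=\bar E-\sum_{\bD\ne0}h_{\bD}\,e^{iQD_1}\,e^{-2\pi i\phi\sum_\alpha D_\alpha/L},\qquad|h_{\bD}|\le C|U|(Cx)^{|\bD|},
\end{equation}
where $\bar E$ depends on neither $Q$ nor $\phi$.

We need two coefficients. For $\bD=\pm\mathbf1$, the $N$ particles hop in any of $N!$ orders, through intermediate states of energy $r(N-r)|U|$ with $r=1,\dots,N-1$. This gives $h_{\bD}=t_N[1+O(x)]$. For $\bD=\pm L\mathbf e_\alpha$, with $\mathbf e_\alpha$ a unit vector, one particle goes around the ring through $L-1$ states of energy $(N-1)|U|$. This gives $h_{\bD}=J[1+O(x)]$.

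Now expand $e^{-\beta(E-\bar E)}$ as a sum over sequences of steps $\bD$, each with weight $\beta h_{\bD}$. The sum over $Q$ selects the sequences whose total displacement lies in $L\mathbb Z^N$. The expansion and its flux derivative converge absolutely, because $\beta\sum_{\bD}|\bD||h_{\bD}|=O(x^{N-\nu})\to0$. Only sequences with nonzero total displacement depend on the flux, and they are of two kinds.

Suppose first that a sequence contains a step that is not proportional to $\mathbf1$. This step has $|\bD|\ge L$ and weight $O(x^{L-\nu})$, and any further step adds a factor that tends to zero. The leading sequences are thus the single steps $\pm L\mathbf e_\alpha$.

Suppose instead that all steps have the form $D\mathbf1$. Each has weight $O(x^{N|D|-\nu})$, and $N|D|-\nu\ge|D|(N-\nu)$, with equality only for $|D|=1$. Since the values of $|D|$ must add up to at least $L$, the leading sequences consist of $L$ unit steps in one direction. They are of order $x^{L(N-\nu)}=x^{L-\nu}$ as well.

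It follows that
\begin{equation}
\frac{Z(\phi)}{Le^{-\beta\bar E}}=1+o(1)+2N\beta J\cos2\pi\phi+\frac{2(\beta t_N)^L}{L!}\cos2\pi N\phi+o(x^{L-\nu}),
\end{equation}
where the $o(1)$ term is independent of the flux and the last remainder may be differentiated with respect to $\phi$. Taking $T\partial_\phi\ln Z$ and using $(\beta t_N)^L/(L!\,\beta J)=(T^*_{\rm lat}/T)^{L-1}$ gives Eq.~\eqref{eq:Ilat}.

\end{document}
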